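\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Large Deviations of Cancer Recurrence Timing\\ for Arbitrary Cell Cycle Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rare fluctuations in the time at which a tumor recurs through drug resistance, when the cycle length of resistant cells has a general distribution $G$. Earlier large deviation results assume exponential cycle lengths and rest on explicit generating functions. We first determine the logarithmic asymptotics of the right tail of the martingale limit of every Bellman--Harris process with bounded offspring. One formula covers all $G$, and the decay is exactly exponential if and only if $\log^+\log(1/G)$ is integrable at $0$. We then obtain the large deviation rates of early and late recurrence for every non-lattice $G$. We also obtain the rate of recurrence by any time between order $\log\log n$ and the typical time, where $n$ is the initial tumor size. We finally describe the tumor conditioned on recurring $y$ time units early. If $G(t)=t^{\kappa+o(1)}$ near $0$, the number of clones grows exponentially in $y$ precisely when $\kappa>1$. The usual Markov model, with $\kappa=1$, is thus the critical case.
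\end{abstract}

\section{Introduction}

A tumor that shrinks under targeted therapy often returns, because a few of its cells carry or acquire a mutation that makes them resistant. When it returns much earlier than expected, one would like to know how unlikely this was and what caused it. Did unusually many resistant clones appear, or did the clones grow unusually fast? The answer bears on the choice of a second treatment.

Stochastic models of resistance go back to Luria and Delbr\"uck \cite{LD}. Foo and Leder \cite{FL} and Foo, Leder and Zhu \cite{FLZ} proved limit theorems for the times at which a treated tumor regrows. Hanagal, Leder and Wang \cite{HLW} computed the large deviation rate of a recurrence that is early by a fixed time $y$, and the most likely number of clones behind it. Leder and Wang \cite{LW} went on to study clonal diversity conditioned on this event. In these works resistant cells have exponential lifetimes, and the large deviation proofs use the explicit generating function of a birth-death process. Real cell cycles are far from exponential, since a newborn cell needs time before it can divide. Delayed exponential and gamma laws are the standard alternatives \cite{SM,YFM}. The difference matters for rare events, because an exponential clock lets a clone pass through many generations almost at once.

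The natural model for general cycle lengths is the Bellman--Harris process \cite{BH,AN}. The main obstacle to using it is the right tail of its martingale limit $W$. For Galton--Watson processes with bounded offspring, Harris \cite{Harris} found the growth of $\log\EE e^{\theta W}$, Biggins and Bingham \cite{BB} found the asymptotics of $\log\PP(W>x)$, and Fleischmann and Wachtel \cite{FW} refined them. For weighted branching limits, which include ours, Liu \cite{Liu96,Liu00} obtained exponential moments, the growth order of the generating function, and bounds on the tail. Alsmeyer and Dyszewski \cite{AD} studied thin tails of a related nonhomogeneous equation, mainly when only one weight can be close to $1$. In a dividing cell both daughters carry the same weight, and it may be arbitrarily close to $1$. To our knowledge, neither the asymptotics of $\log\PP(W>x)$ nor a criterion for exactly exponential decay was known for general lifetimes.

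In this work we solve the tail problem and use the solution to analyze recurrence. Theorem \ref{t:mgf} gives a product formula for the inverse of $\log\EE e^{\theta W}$, valid for every lifetime law and every offspring law with all exponential moments. Theorem \ref{t:tail} gives the asymptotics of $\log\PP(W>x)$ for bounded offspring, together with an integral test for exponential decay. Theorem \ref{t:ldp} establishes large deviations for early and late recurrence, and contains the three recurrence rates of \cite{HLW} as special cases. Theorem \ref{t:far} treats recurrence that is early by an unbounded amount. There a minimum cycle length changes even the order of the logarithm of the probability. Theorem \ref{t:cond} answers the question posed above, and the answer depends on the cell cycle. As $y\to\infty$, with exponential cycles the excess population comes almost entirely from larger clones, on a logarithmic scale. With a minimum cycle length it comes almost entirely from more clones. Gamma laws interpolate between the two.

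Section \ref{s:model} sets up the model and recalls known facts. Section \ref{s:results} states the results and derives the large deviation estimates. The remaining proofs are in Section \ref{s:app}.

\section{Model and Previous Results}\label{s:model}

The number of drug-sensitive cells, $Z_0^n(t)$, is a sum of $n$ independent copies of a right-continuous process $Y$ with values in $\{0,1,2,\dots\}$ and $Y(0)=1$. We assume that $z(t)=\EE Y(t)$ is bounded and that $\int_0^\infty Y(t)\,dt$ has a finite exponential moment of some positive order. The subcritical birth-death process of \cite{HLW}, with $z(t)=e^{-rt}$, is an example. By right-continuity we can fix $t_0>0$ such that $z\ge1/2$ on $[0,t_0]$.

Let $\mu>0$ and $\alpha\in(0,1)$. Given $Z_0^n$, resistant mutants are born according to a Poisson process of intensity $\mu n^{-\alpha}Z_0^n(t)$. In addition, $X(n)=o(n)$ pre-existing resistant cells are born at time $0$. We call all these cells \emph{founders}, and each starts an independent clone.

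A resistant cell lives for a time $\tau\in(0,\infty)$ and is then replaced by $\nu\in\{0,2\}$ daughters. The pairs $(\tau,\nu)$ of different cells are i.i.d., and $p=\PP(\nu=2)>1/2$. The \emph{cell cycle distribution} is $G(t)=\PP(\tau\le t\mid\nu=2)$. We assume that it is non-lattice, that is, not concentrated on the multiples of a single number. The lifetimes of cells that die may have any law. The growth rate $\lambda>0$ solves $2p\int e^{-\lambda t}G(dt)=1$. Let $Z^n(t)$ be the number of resistant cells alive at time $t$. For a fixed $a>0$, the recurrence time is
\[
\gamma_n=\inf\{t\ge0: Z^n(t)>an\}.
\]

Our results on a single clone hold more generally. For them, let $\nu$ have a generating function $f$ that is finite everywhere, with $m=f'(1)>1$. Let $\tau$ be independent of $\nu$ with an arbitrary law $G$ on $(0,\infty)$, and define $\lambda$ by $m\EE e^{-\lambda\tau}=1$. Put $A=e^{-\lambda\tau}$ and let $s_u$ be the birth time of cell $u$. The sum $W^{(k)}$ of $e^{-\lambda s_u}$ over generation $k$ is a martingale, bounded in $L^2$ because $m\EE A^2<1$. Its limit satisfies
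\begin{equation}\label{e:fix}
W=A\,(W_1+\dots+W_\nu),\qquad \EE W=1,
\end{equation}
where $W_1,W_2,\dots$ are independent copies of $W$. The probability $q=\PP(W=0)$ is a fixed point of $f$ smaller than $1$. Hence $\{W=0\}$ is almost surely the event of extinction. Since $W$ does not involve the lifetimes of cells that die, a resistant clone is the case $f(s)=1-p+ps^2$. Its size at age $t$ is asymptotic to $c_0We^{\lambda t}$ (see \cite{Nerman}), where
\[
c_0=\frac{\int_0^\infty e^{-\lambda t}\,\PP(\tau>t)\,dt}{2p\int_0^\infty te^{-\lambda t}\,G(dt)} .
\]

We define
\[
\phi(\theta)=\EE e^{\theta W},\quad L=\log\phi,\quad \theta_c=\sup\{\theta:\phi(\theta)<\infty\},\quad L^*(x)=\sup_{\theta\ge0}\,[\theta x-L(\theta)].
\]
By \eqref{e:fix}, $\phi(\theta)=\EE f(\phi(\theta A))$. Lemma \ref{l:basic} shows that $\theta_c>0$ and that $L$ maps $[0,\theta_c)$ onto $[0,\infty)$. Its inverse $\Theta$ is concave and increases from $0$ to $\theta_c$. For a birth-death process with birth rate $r_1$, as in \cite{HLW}, one has $c_0=1$, $\theta_c=\lambda/r_1$ and $\phi(\theta)=1+\theta/(1-\theta/\theta_c)$.

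Let $s_i$ be the birth time of founder $i$ and $W_i$ the limit of its clone. We set
\[
S_n=\sum_i e^{-\lambda s_i}W_i,\qquad v_n(t)=\frac{an}{c_0}\,e^{-\lambda t},
\]
and define the typical recurrence time $\zeta_n$ by $v_n(\zeta_n)=\EE S_n$. In the birth-death case it differs by $o(1)$ from the deterministic time used in \cite{HLW}.

Suppose that each acquired clone carries a real mark $g_i$, depending on its founding time $s$ and its own history, and that $\chi(s)=\EE[e^{g_i}\mid s_i=s]-1$ satisfies $|\chi|\le B_n=o(n^\alpha)$. The exponential formula for Poisson processes and a second-order Taylor expansion give
\begin{equation}\label{e:cox}
\begin{aligned}
\log\EE\exp\Big(\sum_{i\text{ acquired}}g_i\Big)&=n\log\EE\exp\Big(\mu n^{-\alpha}\int_0^\infty Y(s)\chi(s)\,ds\Big)\\
&=\mu n^{1-\alpha}\int_0^\infty z(s)\chi(s)\,ds+O(B_n^2n^{1-2\alpha}).
\end{aligned}
\end{equation}

We write $\sim$ when a ratio tends to $1$, and $\asymp$ when it stays between two positive constants. The letters $c$ and $C$ without subscripts denote positive constants that may change from line to line.

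\section{Results}\label{s:results}

We begin with a single clone. The lifetime law enters through the function
\[
\eps(\ell)=-\frac1\ell\log\EE e^{-\lambda\ell\tau}=-\log\|A\|_\ell,\qquad \ell>0 .
\]
It is positive and nonincreasing, and it tends to $\lambda\tau_0$ as $\ell\to\infty$, where $\tau_0=\inf\{t:G(t)>0\}$.

\begin{theorem}\label{t:mgf}
Fix $\ell_0>0$ and let $\ell_{j+1}=\log f(e^{\ell_j})$. For every lifetime law $G$, the sequence
\[
\Theta(\ell_k)\prod_{j=1}^k\|A\|_{\ell_j},\qquad k\ge0,
\]
is nonincreasing and has a strictly positive limit. In particular, $\theta_c<\infty$ if and only if $\sum_j\eps(\ell_j)<\infty$.
\end{theorem}
\noindent\emph{Proof.} Section \ref{a:mgf}.
\medskip

When $\nu$ is bounded, let $d$ be its largest possible value, so that $d=2$ for cells, and put
\[
F(\ell)=\frac1{\log d}\int_1^\ell\frac{\eps(x)}{x}\,dx,\qquad \beta=\frac{\lambda\tau_0}{\log d}.
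\]

\begin{theorem}\label{t:tail}
Assume that $\nu$ is bounded and that $(\tau,\nu)$ is not almost surely constant.

(1) We have $\Theta(\ell)\asymp e^{F(\ell)}$ for $\ell\ge1$. If $\tau_0=0$, then $\Theta(\ell)\sim Ce^{F(\ell)}$ as $\ell\to\infty$. Moreover, $\theta_c<\infty$ if and only if
\begin{equation}\label{e:loglog}
\int_0^1\log^+\log\frac1{G(t)}\,dt<\infty .
\end{equation}

(2) For large $x$ the equation $k=xe^{F(k)}$ has a unique solution $k(x)\ge1$. There is a positive continuous function $\Psi$ of period $1$, constant when $\tau_0=0$, such that as $x\to\infty$,
\[
-\log\PP(W>x)\sim L^*(x)\sim\Psi(\log_dk(x))\,k(x).
\]
Under \eqref{e:loglog} these quantities are asymptotic to $\theta_cx$.
\end{theorem}
\noindent\emph{Proof.} Section \ref{a:tail}.
\medskip

Taking $\tau$ constant recovers the logarithmic tail asymptotics for Galton--Watson limits \cite{BB}. Three other cases are shown below.
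\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Lifetime law & $\Theta(\ell)$ & $-\log\PP(W>x)$\\ \hline
gamma, Weibull or lognormal & $\to\theta_c<\infty$ & $\sim\theta_cx$\\
$G(t)=\exp(-e^{1/t})$ near $0$ & $\sim C(\log\ell)^{\lambda/\log d}$ & $\sim Cx(\log x)^{\lambda/\log d}$\\
a law from the first row, delayed by $\tau_0>0$ & $\asymp\ell^{\beta}$ & $\asymp x^{1/(1-\beta)}$\\ \hline
\end{tabular}
\end{center}

As in the Galton--Watson case \cite{FW}, $W$ becomes large through an initial burst in which every cell has $d$ daughters. Here one must also choose how fast each generation divides. Early generations contain few cells and can afford very short cycles, and $F$ adds up the time that the burst takes. Conditions of the type \eqref{e:loglog} are known from two other problems. One is explosion in branching processes of infinite mean, studied by Amini, Devroye, Griffiths and Olver \cite{ADGO}. The other is the existence of nontrivial solutions of Volterra inequalities, studied by Mydlarczyk \cite{Myd}.

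We now turn to recurrence. Put $N=X(n)+n^{1-\alpha}$, assume that $X(n)/N\to b\in[0,1]$, and define, for $\theta<\theta_c$,
\[
M(\theta)=\mu\int_0^\infty z(s)\big(\phi(\theta e^{-\lambda s})-1\big)\,ds,\qquad \Lambda=bL+(1-b)M .
\]
For $y\in\RR$ let $x_y=e^{\lambda y}\Lambda'(0)$. By Proposition \ref{p:Lambda} below, there is a unique $\theta_y<\theta_c$ with $\Lambda'(\theta_y)=x_y$. The rate function is
\[
I(y)=\theta_yx_y-\Lambda(\theta_y)=\sup_{\theta<\theta_c}\,[\theta x_y-\Lambda(\theta)].
\]
Since $I(0)=0$ and $I'(y)=\lambda\theta_yx_y$, it increases strictly as $y$ moves away from $0$ in either direction.

\begin{theorem}\label{t:ldp}
For every $y>0$,
\[
\lim_{n\to\infty}\frac1N\log\PP(\gamma_n\le\zeta_n-y)=-I(y),\qquad
\lim_{n\to\infty}\frac1N\log\PP(\gamma_n>\zeta_n+y)=-I(-y).
\]
\end{theorem}

For birth-death processes, the first limit with $b=0$, $1/2$ and $1$ gives the three cases of \cite[Theorem 2]{HLW}, after $\theta$ is rescaled by $\lambda/r_1$.

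The proof in \cite{HLW} uses the fact that $e^{-\lambda t}Z^n(t)$ is a submartingale, which fails for general $G$. We replace it with the following estimate. It says that $S_n$ determines the recurrence time, with an error that is far smaller than the probabilities we study. The next two propositions are proved in Sections \ref{a:red} and \ref{a:Lambda}.

\begin{proposition}\label{p:red}
For each $\delta\in(0,1)$ there is $c>0$ such that, for all large $n$ and all $t\ge0$,
\[
\PP\big(\gamma_n\le t,\ S_n<(1-\delta)v_n(t)\big)+\PP\big(\gamma_n>t,\ S_n>(1+\delta)v_n(t)\big)\le e^{-cn}.
\]
\end{proposition}

\begin{proposition}\label{p:Lambda}
For $\theta<\theta_c$ we have $N^{-1}\log\EE e^{\theta S_n}\to\Lambda(\theta)$. Each of $L$, $M$ and $\Lambda$ is smooth on $(-\infty,\theta_c)$ with positive second derivative, and its first derivative maps this interval onto $(0,\infty)$.
\end{proposition}

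\begin{proof}[Proof of Theorem \ref{t:ldp}]
Note that $N=o(n)$ and that $v_n(\zeta_n-y)=e^{\lambda y}\EE S_n=(x_y+o(1))N$ for each real $y$.

\emph{Upper bound.} By Proposition \ref{p:red} and Markov's inequality with $\theta_y>0$,
\[
\PP(\gamma_n\le\zeta_n-y)\le e^{-cn}+\exp\big(-N[(1-\delta)\theta_yx_y-\Lambda(\theta_y)+o(1)]\big).
\]
Let $\delta\to0$. For late recurrence use $\theta_{-y}<0$ and $1+\delta$ in the same way.

\emph{Lower bound.} We use the standard change of measure from the G\"artner--Ellis theorem \cite{DZ}. Fix $y'\in\RR$ and give $\PP$ the density $e^{\theta_{y'}S_n}/\EE e^{\theta_{y'}S_n}$. Under the new measure, the scaled cumulant generating function of $S_n$ converges to $\Lambda(\theta_{y'}+\cdot)-\Lambda(\theta_{y'})$ near $0$. Thus $S_n/N\to x_{y'}$ in probability under that measure. Undoing the change of measure gives, for $\eta>0$,
\[
\PP(|S_n/N-x_{y'}|<\eta)\ge\exp\big(-N[I(y')+|\theta_{y'}|\eta+o(1)]\big).
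\]
If $y'>y$ and $\eta,\delta$ are small, this event implies $S_n>(1+\delta)v_n(\zeta_n-y)$ for large $n$. It therefore implies $\gamma_n\le\zeta_n-y$, outside an event of probability $e^{-cn}$. Let $\eta\to0$ and then $y'\downarrow y$. For late recurrence take $y'<-y$ and let $y'\uparrow-y$.
\end{proof}

\subsection{Results for Very Early Recurrence}

We next let the deviation grow with $n$.

\begin{theorem}\label{t:far}
Let $t_n\ge\lambda^{-1}\log\log n$, and put $\ell_n=\log(v_n(t_n)/n^{1-\alpha})$. Assume that $\ell_n\to\infty$ and $X(n)\ell_n=o(v_n(t_n))$. Then
\[
-\log\PP(\gamma_n\le t_n)\sim\frac{a}{c_0}\,n\,e^{-\lambda t_n}\,\Theta(\ell_n).
\]
\end{theorem}

The two assumptions hold whenever $\zeta_n-t_n\ge2\lambda^{-1}\log\log n$. If $X(n)=O(n^{1-\alpha})$, they hold whenever $\zeta_n-t_n\to\infty$. In that case Theorems \ref{t:ldp} and \ref{t:far} together cover all times from $\lambda^{-1}\log\log n$ up to $\zeta_n-y$, for any fixed $y>0$.

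For example, let $X(n)=O(n^{1-\alpha})$ and $t_n=(u/\lambda)\log n$ with $0<u<\alpha$. By Theorem \ref{t:tail},
\[
-\log\PP(\gamma_n\le t_n)\asymp n^{1-u}e^{F(\log n)} .
\]
Under \eqref{e:loglog} the left side is asymptotic to $(a\theta_c/c_0)n^{1-u}$. For a delayed exponential or delayed gamma cycle it has the larger order $n^{1-u}(\log n)^\beta$. Here $\beta$ is the ratio of the minimum cycle length to the doubling time of the resistant population.

\begin{proof}[Proof of Theorem \ref{t:far}]
Write $\ell=\ell_n$. Since $L'\to\infty$ at $\theta_c$, we have $\Theta(\ell)=o(\ell)$. Also $e^\ell=O(n^\alpha)$ and $v_n(t_n)=O(n/\log n)$, so $v_n(t_n)\Theta(\ell)=o(n)$. By Proposition \ref{p:red} it suffices to prove that
\[
-\log\PP(S_n>v)\sim v\,\Theta(\ell)
\]
whenever $v$ is a fixed positive multiple of $v_n(t_n)$. Note that $v\asymp n^{1-\alpha}e^\ell$ and that $\Theta(\ell)$ is bounded away from $0$.

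\emph{Upper bound.} Fix $\eta\in(0,1)$ and let $\theta=\Theta((1-\eta)\ell)$. By concavity, $\theta\ge(1-\eta)\Theta(\ell)$. Since $\phi(\theta)=e^{(1-\eta)\ell}=o(n^\alpha)$, equation \eqref{e:cox} gives
\[
\log\EE e^{\theta S_n}\le X(n)\ell+O\big(n^{1-\alpha}e^{(1-\eta)\ell}\big)=o(v).
\]
Hence $-\log\PP(S_n>v)\ge(1-\eta-o(1))\,v\,\Theta(\ell)$. Let $\eta\to0$.

\emph{Lower bound.} We create many clones of a common size $w$. Let $w^*=L'(\Theta(\ell))$, so that $L^*(w^*)=w^*\Theta(\ell)-\ell$, and let $w=\min(w^*,\ell^2)$. Then $w\to\infty$ and $w=o(v)$. If $w=w^*$, then $(\ell+L^*(w))/w=\Theta(\ell)$. Otherwise $\ell/w=1/\ell$, and $L^*(w)/w\le L^*(w^*)/w^*\le\Theta(\ell)$ by convexity. In both cases Theorem \ref{t:tail} gives
\begin{equation}\label{e:price}
\frac{\ell-\log\PP(W>w)}{w}\le(1+o(1))\,\Theta(\ell).
\end{equation}

Fix $\eta>0$ and let $k=\lceil ve^{\lambda\eta}/w\rceil$. If there are at least $k$ mutations in $[0,\eta]$ and the first $k$ have $W_i>w$, then $S_n>v$. Given $Z_0^n$, the number of these mutations is Poisson. By the law of large numbers, with probability at least $1/2$ its mean is at least $\bar\mu=\frac\mu2n^{1-\alpha}\int_0^\eta z(s)\,ds$. Therefore
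\[
\PP(S_n>v)\ge\tfrac12\,e^{-\bar\mu}\,(\bar\mu/k)^k\,\PP(W>w)^k .
\]
Here $\bar\mu=o(v)$, $\log(k/\bar\mu)\le\ell+C$ and $k\sim ve^{\lambda\eta}/w=o(v)$. By \eqref{e:price}, $-\log\PP(S_n>v)\le(e^{\lambda\eta}+o(1))\,v\,\Theta(\ell)$. Let $\eta\to0$.
\end{proof}

\subsection{Results for the Conditioned Process}

We now describe how an early recurrence occurs when resistance is acquired during treatment. Define
\[
D(y)=\mu\int_0^\infty z(s)\big(\phi(\theta_ye^{-\lambda s})-q\big)\,ds,\qquad
\Gamma(x)=\int_0^1\min\Big(x,\frac1{G(t)}\Big)\,dt .
\]

\begin{theorem}\label{t:cond}
Assume that $X(n)=o(n^{1-\alpha})$ and let $y>0$. The limits in (1) and (2) hold in probability under $\PP(\,\cdot\mid\gamma_n\le\zeta_n-y)$ as $n\to\infty$.

(1) For every bounded measurable function $g$,
\[
\frac1{n^{1-\alpha}}\sum_ig(s_i,W_i)\to\mu\int_0^\infty z(s)\,\EE\big[g(s,W)\exp(\theta_ye^{-\lambda s}W)\big]\,ds .
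\]

(2) The number of clones alive at time $\gamma_n$, divided by $n^{1-\alpha}$, converges to $D(y)$.

(3) There is a constant $C$ such that for all large $y$,
\[
\frac{\Gamma(e^{\lambda y})}{Cy}\le D(y)\le Cy\,\Gamma(e^{\lambda y}).
\]
In particular, if $\log G(t)/\log t\to\kappa\in(0,\infty]$ as $t\downarrow0$, where $\kappa=\infty$ if $\tau_0>0$, then
\[
\lim_{y\to\infty}\frac{\log D(y)}{\lambda y}=\max\Big(0,\,1-\frac1\kappa\Big).
\]
\end{theorem}
\noindent\emph{Proof.} Section \ref{a:cond}.
\medskip

For birth-death processes $D(y)$ is the expression found in \cite{HLW,LW} for a deterministic sensitive population. There $\phi$ has a simple pole, and $D(y)$ grows only linearly in $y$.

A recurrence that is $y$ units early needs $e^{\lambda y}$ times the usual number of resistant cells at time $\zeta_n-y$. For $\kappa\ge1$, part (3) splits this factor, up to $e^{o(y)}$, into
\[
\underbrace{e^{(1-1/\kappa)\lambda y}}_{\text{more clones}}\ \times\ \underbrace{e^{\lambda y/\kappa}}_{\text{larger clones}} .
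\]
For a gamma cycle, $\kappa$ is the shape parameter and $1/\kappa$ is the squared coefficient of variation. If that coefficient is $0.3$, the number of clones has exponent $0.91$, against $0$ for exponential cycles. For lognormal or delayed cycles the exponent is $1$. With cycles of these kinds, a very early recurrence indicates a far more diverse tumor than the Markov model predicts.

Our proofs use the independence of lifetimes, and we do not treat correlations between related cells.

\section{Appendix}\label{s:app}

\subsection{Proof of Theorem \ref{t:mgf}}\label{a:mgf}

The first half of the next lemma is a standard argument; see \cite{Rosler}.

\begin{lemma}\label{l:basic}
We have $\theta_c>0$, and $\phi(\theta)\to\infty$ as $\theta\uparrow\theta_c$.
\end{lemma}

\begin{proof}
Let $\phi_k(\theta)=\EE\exp(\theta W^{(k)})$. Then $\phi_0(\theta)=e^\theta$ and $\phi_{k+1}(\theta)=\EE f(\phi_k(\theta A))$. By Jensen's inequality and Fatou's lemma, $\phi=\sup_k\phi_k$.

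Choose $C$ with $f(e^x)\le1+mx+Cx^2$ on $[0,2]$, and $K\ge1$ with $K(1-m\EE A^2)\ge4C$. If $\phi_k(\theta)\le e^{\theta+K\theta^2}$ on $[0,1/K]$, then on this interval
\[
\phi_{k+1}(\theta)\le1+\theta+(Km\EE A^2+4C)\theta^2\le e^{\theta+K\theta^2}.
\]
By induction, $\theta_c\ge1/K$.

If $\theta_c=\infty$, the second claim follows from $\phi(\theta)\ge e^\theta$. Otherwise suppose that $B=\phi(\theta_c)<\infty$, and put $B'=f(B)+1$. As $e^{\theta_c}\le B\le f(B)$ and $\tau>0$, there is $\delta>0$ with $\exp(\theta_ce^\delta)\le B'$ and $\PP(\lambda\tau<\delta)f(B')\le1$. If $\phi_k(\theta_ce^\delta)\le B'$, then
\[
\phi_{k+1}(\theta_ce^\delta)\le f(B)+\PP(\lambda\tau<\delta)f(B')\le B'.
\]
Thus $\phi(\theta_ce^\delta)<\infty$, a contradiction. Monotone convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mgf}]
The function $h(\ell)=\log f(e^\ell)$ is increasing and convex, with $h(0)=0$ and $h'(0)=m$. Hence $\ell_{j+1}\ge m\ell_j$. Put $T=\lambda\tau$ and $\rho_j=\log(\Theta(\ell_{j+1})/\Theta(\ell_j))$. We must show that the terms $\eps(\ell_{j+1})-\rho_j$ are nonnegative and summable.

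For $x\ge0$ let $H(x)=h\big(L(\Theta(\ell_{j+1})e^{-x})\big)$. This function is convex and decreasing, and
\begin{equation}\label{e:H}
H(0)=\ell_{j+2},\qquad H(\rho_j)=\ell_{j+1},\qquad \EE e^{H(T)-\ell_{j+1}}=1 .
\end{equation}
The last identity is the functional equation for $\phi$ at $\Theta(\ell_{j+1})$. Since $h\circ L$ is convex and vanishes at $0$, the function $e^xH(x)$ is nonincreasing.

\emph{Upper bound on $\rho_j$.} The last fact gives $k:=-H'(\rho_j)\ge\ell_{j+1}$. By convexity, $H(T)-\ell_{j+1}\ge k(\rho_j-T)$. So \eqref{e:H} yields $e^{k\rho_j}\EE e^{-kT}\le1$, and hence
\[
\rho_j\le\eps(k)\le\eps(\ell_{j+1}).
\]

\emph{Lower bound on $\rho_j$.} From now on consider only $j$ with $\ell_{j+1}\ge2$. Put
\[
r=\rho_j+\frac2{\ell_{j+1}},\qquad r_j=\frac r{1-1/\ell_{j+1}},
\]
and let $v\ge r_j$. For $x\ge r$ we have $H(x)\le\ell_{j+1}e^{-2/\ell_{j+1}}\le\ell_{j+1}-1$. For $x\le r$ we have $1-x/v\ge\max(1-x/r,\,1/\ell_{j+1})$, so convexity gives
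\[
H(x)-\ell_{j+1}\le(\ell_{j+2}-\ell_{j+1})(1-x/r)\le\ell_{j+2}(1-x/v)-1 .
\]
Inserting both bounds in \eqref{e:H}, we find $\EE\exp(\ell_{j+2}(1-T/v))\ge e-1>1$. That is,
\begin{equation}\label{e:key}
\eps(\ell_{j+2}/v)\le v\qquad\text{for all }v\ge r_j .
\end{equation}

\emph{Summation.} We have
\begin{equation}\label{e:count}
\sum_j\big(\eps(\ell_{j+2})-r_j\big)^+=\int_0^{\eps(\ell_0)}\#\{j:\ r_j\le v<\eps(\ell_{j+2})\}\,dv .
\end{equation}
If $i<j$ are both counted at level $v$, then \eqref{e:key} gives $\eps(\ell_{i+2}/v)\le v<\eps(\ell_{j+2})$. Since $\eps$ is nonincreasing, $\ell_{j+2}<\ell_{i+2}/v$, and so $m^{j-i}<1/v$. The integrand is therefore at most $1+\log^+(1/v)/\log m$, and \eqref{e:count} is finite. Finally,
\[
\eps(\ell_{j+1})-\rho_j\le\big(\eps(\ell_{j+1})-\eps(\ell_{j+2})\big)+\big(\eps(\ell_{j+2})-r_j\big)^++(r_j-\rho_j).
\]
The first term telescopes. The third is $O(m^{-j})$ because $\rho_j\le\eps(\ell_0)$.
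\end{proof}

\subsection{Proof of Theorem \ref{t:tail}}\label{a:tail}

\begin{proof}[Proof of part (1)]
Take $\ell_0=1$ in Theorem \ref{t:mgf}. Since $d\ell+\log\PP(\nu=d)\le h(\ell)\le d\ell$, we have $\log(\ell_j/\ell_{j-1})=\log d+O(m^{-j})$. Thus
\[
|F(\ell_j)-F(\ell_{j-1})-\eps(\ell_j)|\le\eps(\ell_{j-1})-\eps(\ell_j)+O(m^{-j}),
\]
which is summable. So $\Theta(\ell_j)e^{-F(\ell_j)}$ has a positive finite limit. On $[\ell_{j-1},\ell_j]$ both $\log\Theta$ and $F$ increase by at most $\eps(\ell_{j-1})$. These increments are bounded, and they tend to $0$ if $\tau_0=0$. This proves the two estimates for $\Theta$, and shows that $\theta_c<\infty$ if and only if $F$ is bounded.

Let $g(\ell)=\inf\{t:G(t)\ge e^{-\ell}\}$. For any $\ell'>0$,
\[
e^{-\ell'}e^{-\lambda\ell g(\ell')}\le\EE A^\ell\le e^{-\ell}+e^{-\lambda\ell g(\ell)},
\]
and therefore
\begin{equation}\label{e:quant}
\min(1,\lambda g(\ell))-\frac{\log2}\ell\le\eps(\ell)\le\lambda g(\ell')+\frac{\ell'}\ell .
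\end{equation}
Taking $\ell'=\sqrt\ell$ shows that $F$ is bounded if and only if $\int_1^\infty g(\ell)\,d\ell/\ell<\infty$. Since $g(\ell)>t$ exactly when $\ell<\log(1/G(t))$, this integral equals $\int_0^\infty\log^+\log(1/G(t))\,dt$. It is finite if and only if \eqref{e:loglog} holds.
\end{proof}

For the second row of the table after Theorem \ref{t:tail}, use \eqref{e:quant} with $\ell'=\ell/\log^2\ell$. This gives $\eps(\ell)=\lambda/\log\ell+O(\log\log\ell/\log^2\ell)$. For the third row, note that a delay adds $\lambda\tau_0$ to $\eps$.

The next lemma gives the cost of a short cycle. Recall that $T=\lambda\tau$.

\begin{lemma}\label{l:short}
For $\ell>0$,
\[
-\log\PP\big(T\le\eps(\ell)+2/\ell\big)\le2\ell\,\big(\eps(\ell)-\eps(d\ell)\big)+3 .
\]
\end{lemma}

\begin{proof}
Put $t_+=\eps(\ell)+2/\ell$ and $t_-=(d\,\eps(d\ell)-t_+)/(d-1)$. Then
\[
\EE[e^{-\ell T};T>t_+]\le e^{-\ell\eps(\ell)-2},\qquad
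\EE[e^{-\ell T};T<t_-]\le e^{(d-1)\ell t_-}\EE e^{-d\ell T}=e^{-\ell\eps(\ell)-2}.
\]
As $1-2e^{-2}>e^{-1}$, it follows that
\[
e^{-\ell\eps(\ell)-1}\le\EE[e^{-\ell T};t_-\le T\le t_+]\le e^{-\ell t_-}\PP(T\le t_+).
\]
Take logarithms and use $d/(d-1)\le2$.
\end{proof}

\begin{proof}[Proof of part (2)]
We have $1=m\EE A<de^{-\lambda\tau_0}$, because $(\tau,\nu)$ is not constant. Hence $\beta<1$. Moreover $W$ is unbounded, since by \eqref{e:fix} its essential supremum is at least $de^{-\lambda\tau_0}$ times itself. So $\psi(x)=-\log\PP(W>x)$ is finite, and $L^*\le\psi$ by Markov's inequality.

Let $w(k)=ke^{-F(k)}$. The derivative of $\log w$ with respect to $\log k$ tends to $1-\beta>0$, so $k(x)$ is well defined for large $x$. With $w_j=w(d^j)$, we also have
\begin{equation}\label{e:reg}
w(d^ju)/w_j\to u^{1-\beta}\quad\text{uniformly in }u\in[1,d].
\end{equation}
Define $R_j(x)=d^{-j}\psi(xw_j)$ and $R_j^*(x)=d^{-j}L^*(xw_j)$, so that $R_j^*\le R_j$.

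\emph{The burst.} For $i<j$ consider the following event. For each $r=i+1,\dots,j$, all $d^{j-r}$ cells of generation $j-r$ have $d$ daughters and satisfy $T\le\eps(d^r)+2d^{-r}$. By Lemma \ref{l:short}, its probability is at least $\exp(-d^j\delta_i)$, where
\[
\delta_i=\sum_{r>i}\Big[2\big(\eps(d^r)-\eps(d^{r+1})\big)+\big(3-\log\PP(\nu=d)\big)d^{-r}\Big]\to0\quad\text{as }i\to\infty .
\]
Since $\eps(d^r)\le F(d^r)-F(d^{r-1})$, on this event every cell $u$ of generation $j-i$ has $\lambda s_u\le F(d^j)-F(d^i)+2d^{-i}$. Hence
\[
W/w_j\ge\exp(-2d^{-i})\,\overline W/w_i ,
\]
where $\overline W$ is the average of $d^{j-i}$ independent copies of $W$, independent of the event.

Let $0<x<x'$, and take $i$ so large that $x\exp(2d^{-i})<x'$ and $x'w_i\ge1$. The lower bound in Cram\'er's theorem \cite{DZ}, applied to $\overline W$ as $j\to\infty$, gives
\begin{equation}\label{e:fek}
\limsup_{j\to\infty}R_j(x)\le\delta_i+R_i^*(x').
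\end{equation}

\emph{Convergence.} By \eqref{e:fek}, the function $R=\limsup_jR_j^*$ is finite. It is convex and nondecreasing with $R(0)=0$, and so it is continuous. Letting $i\to\infty$ in \eqref{e:fek}, we obtain
\[
R(x)\le\limsup_jR_j(x)\le\liminf_jR_j^*(x')\le R(x'),\qquad 0<x<x'.
\]
By continuity, both $R_j$ and $R_j^*$ converge to $R$ on $(0,\infty)$. The convergence is locally uniform because the functions are monotone.

\emph{The limit.} From $R_j(xw_{j+1}/w_j)=d\,R_{j+1}(x)$ and \eqref{e:reg} we get
\begin{equation}\label{e:scale}
R(d^{1-\beta}x)=d\,R(x).
\end{equation}
Taking $\theta=\Theta(d^j)$ in the definition of $L^*$ and using part (1) gives $R(x)\ge cx-1$. By \eqref{e:scale}, $R$ is then positive on $(0,\infty)$. Thus $\Psi(s)=d^{-s}R(d^{(1-\beta)s})$ is positive, continuous and of period $1$. If $\beta=0$, then $\Psi(s)=R(d^s)/d^s$ is also nondecreasing, by convexity, and so it is constant.

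Finally, write $k(x)=d^ju$ with $u\in[1,d)$. By \eqref{e:reg}, both $\psi(x)/k(x)$ and $L^*(x)/k(x)$ equal $R(u^{1-\beta})/u+o(1)=\Psi(\log_dk(x))+o(1)$. The last assertion follows from $L^*(x)/x\to\theta_c$.
\end{proof}

\subsection{Proof of Proposition \ref{p:red}}\label{a:red}

Write $S=S_n$ and $Z=Z^n$. Let $B(s)$ be the number of resistant cells born by time $s$, and let $W_u$ be the martingale limit of the clone descending from cell $u$. We first show that many early births force $S$ to be large.

\begin{lemma}\label{l:apriori}
There is a constant $C_0$ such that, for any finite collection of founding times, all $s\in\RR$ and all $x\ge1$,
\[
\PP\big(B(s)\ge x,\ e^{\lambda s}S<x/C_0\big)\le2e^{-x/C_0}.
\]
\end{lemma}

\begin{proof}
Choose $t_1$ and $\eta>0$ with $\EE[\nu;\tau\le t_1]=1+2\eta$. Reveal the lives $(\tau,\nu)$ of the first $j=\lceil x\rceil$ cells in order of birth, breaking ties by a fixed rule. Add independent lives if there are too few cells. The revealed lives are i.i.d. By Hoeffding's inequality, outside an event of probability $e^{-cj}$ they produce at least $(1+\eta)j$ daughters within time $t_1$ of the mother's birth.

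If $B(s)\ge x$, all revealed cells are born by time $s$. So at least $\eta j$ of these daughters are unrevealed and born by time $s+t_1$. Given the revealed lives, they start disjoint independent clones. Their limits $W_u$ sum to at least $\eta j/2$, outside an event of probability $e^{-cj}$. In that case $e^{\lambda s}S\ge e^{-\lambda t_1}\eta j/2$.
\end{proof}

For a single clone $S=W$. So Lemmas \ref{l:basic} and \ref{l:apriori} show that its number of births by any fixed age has a finite exponential moment.

Call an event depending on $n$ and $t$ \emph{negligible} if its probability is at most $e^{-cn}$ for all large $n$, uniformly in $t\in\RR$. Let $K$ be the total number of founders. By \eqref{e:cox}, $\log\EE e^K=o(n)$, so $\{K>\eta n\}$ is negligible for each $\eta>0$. Lemma \ref{l:apriori} shows that for fixed $C,\Delta>0$ and $C_1=2CC_0$,
\begin{equation}\label{e:few}
\{e^{\lambda t}S\le Cn,\ B(t-\Delta)\ge C_1ne^{-\lambda\Delta}\}\quad\text{is negligible.}
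\end{equation}

We use the decomposition along the coming generation, as in Nerman \cite{Nerman}. Let $\mathcal L(s)$ be the set of cells born after time $s$ that are founders or whose mother was born by time $s$. Let $\mathcal F_s$ be generated by all founding times and by the lives of the cells born by time $s$. Given $\mathcal F_s$, the cells of $\mathcal L(s)$ start independent clones. Applying \eqref{e:fix} to each of the finitely many cells born by time $s$ gives
\begin{equation}\label{e:line}
S=\sum_{u\in\mathcal L(s)}e^{-\lambda s_u}W_u,\qquad |\mathcal L(s)|\le2Z(s)+K\le2B(s)+K .
\end{equation}

For $\omega\ge0$ let $Z^{\omega}(t)$ count the cells with $s_u\le t<s_u+\tau_u+\omega$. It equals $Z(t)$ when $\omega=0$, and it bounds $Z$ on $[t-\omega,t]$. Let $m_\omega(t)$ be its mean for one clone founded at time $0$, with $m_\omega(t)=0$ for $t<0$. For $t\ge0$,
\[
m_\omega(t)=\PP(\tau+\omega>t)+2p\int m_\omega(t-s)\,G(ds).
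\]
Since $G$ is non-lattice, the key renewal theorem gives $e^{-\lambda t}m_\omega(t)\to c_\omega$. Here $c_\omega$ is defined like $c_0$, with $\PP(\tau+\omega>t)$ in the numerator. In particular, $c_\omega\to c_0$ as $\omega\to0$.

\begin{lemma}\label{l:conc}
For fixed $\omega\ge0$ and $C,\delta>0$, the event
\[
\{e^{\lambda t}S\le Cn,\ |Z^\omega(t)-c_\omega e^{\lambda t}S|>\delta n\}
\]
is negligible.
\end{lemma}

\begin{proof}
Let $s=t-\Delta$, with $\Delta$ to be chosen. By \eqref{e:few} and the bound on $K$, we may work on the $\mathcal F_s$-measurable event that $B(s)$ and $K$ are at most $C_1ne^{-\lambda\Delta}$. There $|\mathcal L(s)|\le3C_1ne^{-\lambda\Delta}$. By \eqref{e:line},
\[
\Big|Z^\omega(t)-c_\omega e^{\lambda t}S-\sum_{u\in\mathcal L(s)}\xi_u\Big|\le B(s),\qquad
\xi_u=Z_u^\omega(t-s_u)-c_\omega e^{\lambda(t-s_u)}W_u ,
\]
where $Z_u^\omega$ refers to the clone of $u$. Given $\mathcal F_s$, the $\xi_u$ are independent. Since $t-s_u<\Delta$, their means are bounded in absolute value by
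\[
\sup_{r\le\Delta}|m_\omega(r)-c_\omega e^{\lambda r}|=o(e^{\lambda\Delta})\quad\text{as }\Delta\to\infty .
\]
As $C_1$ does not depend on $\Delta$, we can fix $\Delta$ so large that $B(s)+\sum_u|\EE[\xi_u\mid\mathcal F_s]|\le\delta n/2$.

Each $|\xi_u|$ is at most $c_\omega e^{\lambda\Delta}W_u$ plus the number of births in the clone of $u$ by age $\Delta$. This bound has a fixed law with a finite exponential moment, and there are $O(n)$ terms. By Bernstein's inequality, the centered sum exceeds $\delta n/2$ in absolute value with conditional probability at most $2e^{-cn}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:red}]
All statements below hold outside negligible events.

Suppose first that $c_0e^{\lambda t}S<(1-\delta)an$. By \eqref{e:few} with $\Delta$ large, $Z(s)\le B(t-\Delta)\le an$ for all $s\le t-\Delta$. Choose $\omega>0$ with $(1-\delta)c_\omega/c_0\le1-\delta/2$. At each of the finitely many times $t'=t-i\omega$, $0\le i\le\Delta/\omega$, Lemma \ref{l:conc} gives
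\[
Z^\omega(t')\le c_\omega e^{\lambda t}S+\delta an/2\le an .
\]
Thus $Z\le an$ on $[0,t]$. As $Z$ is a right-continuous step function, $\gamma_n>t$.

Suppose next that $\gamma_n>t$. Then $Z(t)\le an$, so $|\mathcal L(t)|\le(2a+1)n$. Conditioning on $\mathcal F_t$ and using the exponential moment of $W$, we get
\[
e^{\lambda t}S\le\sum_{u\in\mathcal L(t)}W_u\le2(2a+1)n .
\]
Lemma \ref{l:conc} with $\omega=0$ now gives $c_0e^{\lambda t}S\le Z(t)+\delta an\le(1+\delta)an$.
\end{proof}

\subsection{Proof of Proposition \ref{p:Lambda}}\label{a:Lambda}

By \eqref{e:cox}, $\log\EE e^{\theta S_n}=X(n)L(\theta)+n^{1-\alpha}M(\theta)+O(n^{1-2\alpha})$, which gives the limit. Smoothness and strict convexity hold because $W$ is not constant.

As $\theta\uparrow\theta_c$, we have $L'(\theta)\to\infty$. This follows from Lemma \ref{l:basic} if $\theta_c<\infty$, and from the unboundedness of $W$ otherwise. For $0<\theta<\theta_c$,
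\[
\lambda\theta M'(\theta)=-\mu\int_0^\infty z(s)\,\frac{d}{ds}\phi(\theta e^{-\lambda s})\,ds .
\]
This lies between $\frac\mu2\big(\phi(\theta)-\phi(\theta e^{-\lambda t_0})\big)$ and $C\phi(\theta)$. By convexity, $L(\theta e^{-\lambda t_0})\le e^{-\lambda t_0}L(\theta)$. Hence
\begin{equation}\label{e:steep}
\theta M'(\theta)\asymp\phi(\theta)\quad\text{as }\theta\uparrow\theta_c .
\end{equation}
Since $\theta\le\log\phi(\theta)$, it follows that $M'(\theta)\to\infty$.

As $\theta\to-\infty$, we have $M'(\theta)\to0$ by dominated convergence, and $L'(\theta)$ tends to the essential infimum $w_0$ of $W$. If $p<1$, then $w_0=0$. If $p=1$, then \eqref{e:fix} gives $w_0=2(\operatorname{ess\,inf}A)\,w_0$. Since $2\operatorname{ess\,inf}A<2\EE A=1$, again $w_0=0$. \qed

\subsection{Proof of Theorem \ref{t:cond}}\label{a:cond}

Here $N\sim n^{1-\alpha}$ and $\Lambda=M$. The pre-existing clones contribute $o(N)$ to each count and each cumulant generating function below.

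\begin{proof}[Proof of part (1)]
Let $V=\sum_ig(s_i,W_i)$ and let $\bar g$ be the claimed limit. By \eqref{e:cox},
\[
\frac1N\log\EE e^{\theta_yS_n+\sigma V}\to\mu\int_0^\infty z(s)\Big(\EE\exp\big(\theta_ye^{-\lambda s}W+\sigma g(s,W)\big)-1\Big)\,ds .
\]
The right side equals $\Lambda(\theta_y)+\sigma\bar g+o(\sigma)$ as $\sigma\to0$. Given $\eta>0$, fix $\sigma>0$ so that it is at most $\Lambda(\theta_y)+\sigma(\bar g+\eta/2)$. Proposition \ref{p:red} and Markov's inequality give
\[
\PP\big(\gamma_n\le\zeta_n-y,\ V\ge(\bar g+\eta)N\big)\le e^{-cn}+\exp\big(-N[I(y)-\delta\theta_yx_y+\sigma\eta/2+o(1)]\big).
\]
For small $\delta$ this is $o(\PP(\gamma_n\le\zeta_n-y))$, by Theorem \ref{t:ldp}. Apply the same argument to $-g$.
\end{proof}

\begin{proof}[Proof of part (2)]
Part (1) with $g(s,w)=\mathbf 1\{w>0\}$ shows that the number of clones that survive forever is $(D(y)+o(1))N$. Let $V_\Delta$ count the clones that are founded after time $\Delta$, or that have $W_i=0$ but are alive at age $\Delta$. If $\gamma_n\ge2\Delta$, every other clone is alive at time $\gamma_n$ exactly when $W_i>0$. The conditional probability that $\gamma_n<2\Delta$ tends to $0$, because $\zeta_n\to\infty$ and $I(2y)>I(y)$.

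By \eqref{e:cox}, $N^{-1}\log\EE e^{\sigma V_\Delta}\to(e^\sigma-1)\pi_\Delta$, where $\pi_\Delta\to0$ as $\Delta\to\infty$. Given $\eta>0$, choose $\sigma$ with $\sigma\eta>I(y)+2$, and then $\Delta$ with $(e^\sigma-1)\pi_\Delta<1$. For large $n$ we get $\PP(V_\Delta>\eta N)\le e^{-(I(y)+1)N}$. So this event also has vanishing conditional probability.
\end{proof}

\begin{proof}[Proof of part (3)]
For real $t$ with $e^{\lambda t}<\theta_c$, put $u(t)=\phi(e^{\lambda t})>1$. The function $\log u$ is increasing and convex, so $k=u'/u$ is positive and nondecreasing. With $\tau$ distributed according to $G$,
\begin{equation}\label{e:u}
u(t)=1-p+p\,\EE\,u(t-\tau)^2 .
\end{equation}

\emph{Two bounds on $k$.} By convexity, $u(t-\tau)\ge u(t)e^{-k(t)\tau}$. So \eqref{e:u} gives $u(t)\ge pe^{-2}u(t)^2G(1/k(t))$, and therefore $G(1/k(t))\le15/u(t)$.

Next let $\delta>0$ satisfy $G(\delta)\le1/(4u(t))$. Differentiate \eqref{e:u} and split according to whether $\tau\le\delta$:
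\[
k(t)u(t)=2p\,\EE\big[k(t-\tau)u(t-\tau)^2\big]\le\tfrac12k(t)u(t)+2k(t-\delta)u(t).
\]
Thus $k(t)\le4k(t-\delta)\le4\delta^{-1}\log u(t)$, where the last step uses convexity and $u>1$.

Let $\sigma(w)$ be the length of the interval $\{r>0:G(r)\le1/w\}$, which is finite for $w>1$. We have shown that
\begin{equation}\label{e:slope}
\frac{\sigma(4u(t))}{4\log u(t)}\le\frac1{k(t)}\le\sigma\big(u(t)/15\big).
\end{equation}
By Fubini's theorem, $\Gamma(x)=\int_0^x\min(1,\sigma(w))\,dw$. So $\Gamma$ is concave and nondecreasing, with $\Gamma(0)=0$ and $\Gamma(1)=1$.

\emph{Bounds on $D$.} Define $t$ by $e^{\lambda t}=\theta_y$, and put
\[
U=u(t),\qquad Q=\int_{t-t_0}^tu(r)\,dr\ge t_0\,u(t-t_0).
\]
The function $z$ is bounded, integrable and at least $1/2$ on $[0,t_0]$, and $(1-q)u\le u-q\le u$. Hence $D(y)\asymp Q$.

Substitute $w=u(r)$ in $Q$, so that $u(r)\,dr=dw/k(r)$. For $w\ge2$ we have $\sigma(w)\le C\min(1,\sigma(w))$. So for large $U$, \eqref{e:slope} gives
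\[
Q\le30t_0+\int_{30}^U\sigma(w/15)\,dw\le C\,\Gamma(U)
\]
and
\[
4Q\log U\ge\int_{u(t-t_0)}^U\min(1,\sigma(4w))\,dw\ge\frac{\Gamma(U)}4-\frac Q{t_0}.
\]
It follows that $c\,\Gamma(U)/\log U\le D(y)\le C\,\Gamma(U)$.

As $y\to\infty$ we have $\theta_y\uparrow\theta_c$, and \eqref{e:steep} gives $U\asymp\theta_ye^{\lambda y}$. Since $c\le\theta_y\le\log U$, we obtain $ce^{\lambda y}\le U\le Cye^{\lambda y}$. The stated bounds now follow from the concavity of $\Gamma$.

Finally, if $\log G(t)/\log t\to\kappa$, then $\min(1,\sigma(w))=w^{-1/\kappa+o(1)}$ as $w\to\infty$. Therefore $\Gamma(x)=x^{\max(0,1-1/\kappa)+o(1)}$.
\end{proof}

\end{document}
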